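\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Stable Polymorphisms under Arbitrary Mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We consider the classical selection--mutation equation for one
diploid locus. If selection alone has a stable polymorphism and the mutation
rates depend only on the target allele, then by results of Hadeler and
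Hofbauer there is a unique, globally stable equilibrium. We show that this
does not extend to arbitrary mutation rates. Bistability occurs with three
alleles, sustained oscillations occur with four, and both numbers are minimal.
With more alleles, every vector field is approximated on an attracting
invariant manifold, even if the mutation rates are symmetric and almost equal.
We also characterize the mutation rates that give global stability for every
concave mean fitness. For $n$ alleles, the critical ratio of the largest to
the smallest rate is $1+(4\sqrt2+o(1))/\sqrt n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A basic task of population genetics is to explain how genetic variation is
maintained (see \cite{Bu,HS} and the references there). Two classical
mechanisms are recurrent mutation and selection in favour of heterozygotes.
At a single locus, each of them has simple dynamics. Mutation is a linear
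Markov process. Selection increases the mean fitness, and is a gradient flow
for a metric introduced by Shahshahani \cite{Sh}. A stable equilibrium of
selection at which all alleles are present is called a \emph{stable
polymorphism}. It exists exactly when the mean fitness is strictly concave and
has an interior maximum, and it then attracts every interior solution
\cite{Ki,HS}.

The joint action of the two forces is less well understood. Hadeler \cite{Ha}
proved in 1981 that a stable polymorphism together with equal mutation rates
gives a unique equilibrium, and that this equilibrium is stable. In 1985
Hofbauer \cite{Ho} found a Lyapunov function for all mutation rates that depend
only on the target allele. In the presence of a stable polymorphism it yields a
unique, \emph{globally} stable equilibrium of the differential equation. For
all other mutation rates the Shahshahani gradient structure is lost, and
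suitable fitnesses produce periodic orbits (Akin \cite{Ak}) and stable limit
cycles \cite{Ho}. However, these constructions do not provide a stable
polymorphism; in Hofbauer's example the homozygotes are the fittest genotypes.

This work leaves the following question, which we call \emph{Hofbauer's
problem}: if selection alone has a stable polymorphism, is there a unique,
globally stable equilibrium for \emph{arbitrary} positive mutation rates? To
our knowledge it has not been answered before.

A parallel question arises in ecology. A Lotka--Volterra system with a
symmetric positive definite competition matrix is globally stable (see
\cite{CJR}). In the presence of symmetric mutation, Coville and Fabre \cite{CF}
proved global stability when all types experience the same, or nearly the same,
competition. They describe the asymptotic behaviour for general competition as
a challenging question.

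Our main result is a negative answer to Hofbauer's problem, together with the
exact numbers of alleles at which uniqueness and convergence first fail.
Moreover, if the number of alleles is not bounded, then a stable polymorphism
excludes no robust dynamical behaviour at all, even for symmetric mutation rates
arbitrarily close to those of Hadeler (Theorem~\ref{th:universal}). Results
realizing arbitrary dynamics on invariant manifolds go back, for other classes
of equations, to Smale \cite{Sm} and Pol\'a\v cik \cite{Po}. In the positive
direction, we prove global stability for an explicit open set of mutation
rates, of asymptotically optimal size (Corollary~\ref{cor:threshold}).

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation
and recalls a theorem of Fenichel. In Section~\ref{sec:reduced} we introduce
\emph{reduced systems} and show that they occur inside selection--mutation
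equations with concave mean fitness.

Section~\ref{sec:three} treats three alleles. We give a bistable example with
integer coefficients, and we check that every solution still converges. In
Section~\ref{sec:four} we show that with four alleles an open set of solutions
can converge to periodic orbits.

In Section~\ref{sec:rates} we determine the mutation rates that give global
stability for every concave mean fitness, and we compute how unequal such rates
can be. Section~\ref{sec:many} contains the realization of arbitrary vector
fields. In Section~\ref{sec:other} we extend the bistable example to discrete
generations, and all the examples to Lotka--Volterra competition.

\section{Preliminaries}\label{sec:prelim}

In this section we set up the model; see \cite{Bu,HS} for its derivation.
We write $\one=(1,\dots,1)\in\R^n$, where $n\ge2$, and
\[
 \Delta=\{x\in\R^n_{\ge0}:\one\cdot x=1\},\qquad
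 H=\{x:\one\cdot x=1\},\qquad T=\{v:\one\cdot v=0\}.
\]
The set of points of $\Delta$ with positive coordinates is denoted by
$\Delta^\circ$.

\begin{definition}
Let $W=(w_{ij})$ be a symmetric $n\times n$ matrix of \emph{fitnesses}. For
$i\ne j$, let $\mu_{ij}\ge0$ be the \emph{mutation rate} from allele $j$ to
allele $i$. The \emph{selection--mutation equation} on $\Delta$ is
\begin{equation}\label{eq:main}
 \dot x_i=x_i\bigl((Wx)_i-x\cdot Wx\bigr)+(Mx)_i,\qquad
 (Mx)_i=\sum_{j\ne i}(\mu_{ij}x_j-\mu_{ji}x_i).
\end{equation}
The rates are \emph{positive} if all $\mu_{ij}>0$, and \emph{symmetric} if
$\mu_{ij}=\mu_{ji}$. The \emph{ratio} of positive rates is
$\max\mu_{ij}/\min\mu_{ij}$.
\end{definition}

The simplex is forward invariant. For positive rates, $x_i=0$ implies
$\dot x_i>0$, so all equilibria and all $\omega$-limit sets lie in
$\Delta^\circ$. Adding a constant to all the $w_{ij}$ does not change
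\eqref{eq:main}, so their signs are immaterial. Every polynomial of degree at
most two on $H$ equals $\frac12x\cdot Wx$ for some symmetric $W$.

\begin{definition}
The matrix $W$ is \emph{concave} if $v\cdot Wv<0$ for all nonzero $v\in T$.
It \emph{has a stable polymorphism} if, in addition, the maximizer of
$x\cdot Wx$ on $H$ lies in $\Delta^\circ$.
\end{definition}

For $x\in\R^n_{>0}$ put
\begin{equation}\label{eq:m}
 m_i(x)=\frac{(Mx)_i}{x_i}
 =\sum_{j\ne i}\mu_{ij}\frac{x_j}{x_i}-\sum_{j\ne i}\mu_{ji},
 \qquad F(x)=Wx+m(x).
\end{equation}
Since $x\cdot m(x)=0$, on $\Delta^\circ$ equation \eqref{eq:main} is the
replicator equation
\begin{equation}\label{eq:rep}
 \dot x=C(x)F(x),\qquad C(x)=\diag(x)-xx^\top .
\end{equation}
This way of absorbing mutation into the fitness is used in \cite{Ho}. The
Shahshahani metric $\langle v,v'\rangle_x=\sum_i v_iv_i'/x_i$ satisfies
\begin{equation}\label{eq:metric}
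 \langle v,C(x)f\rangle_x=v\cdot f\qquad(v\in T,\ f\in\R^n).
\end{equation}

Below, $D\subset\R^d$ always denotes a compact convex set with nonempty
interior $D^\circ$.

\begin{definition}\label{def:carry}
Let $X$ be a smooth vector field on an open subset $O$ of an affine space, and
let $Y$ be a $C^1$ vector field on $D$. We say that $X$ \emph{carries} $Y$ if
the following hold.
\begin{enumerate}
\item There is a $C^2$ embedding $h:D\to O$ with $X(h(z))=h'(z)Y(z)$.
\item There are an open set $U\supset h(D^\circ)$, a continuous map
$\pi:U\to D^\circ$ with $\pi\circ h=\mathrm{id}$, and constants $c,\gamma>0$
with this property. If $x(0)\in U$ and the solution $z(t)$ of $Y$ starting at
$\pi(x(0))$ stays in $D^\circ$, then the solution $x(t)$ of $X$ satisfies
\[
 |x(t)-h(z(t))|\le ce^{-\gamma t}|x(0)-h(z(0))|\qquad(t\ge0).
\]
\end{enumerate}
\end{definition}

In particular, $h$ sends asymptotically stable equilibria of $Y$ in $D^\circ$
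to asymptotically stable equilibria of $X$. We use the following form of
Fenichel's theorem on slow manifolds and their stable fibres.

\begin{theorem}[{\cite[Theorem 9.1]{Fe}}]\label{th:fenichel}
Let $X_0,X_1$ be smooth vector fields on $O$, let $\Omega\subset\R^d$ be open,
and let $\xi:\Omega\to O$ be a smooth embedding with $X_0\circ\xi=0$. Suppose
that at every point of $\xi(\Omega)$ the derivative $X_0'$ has the eigenvalue
zero with algebraic multiplicity $d$, and that its other eigenvalues have
negative real part. Let $\xi'(z)R(z)$ be the projection of $X_1(\xi(z))$ onto
the image of $\xi'(z)$ along the image of $X_0'(\xi(z))$. Then, for every
$D\subset\Omega$ and all large $\lambda$, the field $\lambda X_0+X_1$ carries a
field $R_\lambda$ on $D$, and $R_\lambda\to R$ in $C^1(D)$ as
$\lambda\to\infty$.
\end{theorem}

\section{Reduced systems}\label{sec:reduced}

In this section we describe the construction behind most of our examples.

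\begin{definition}\label{def:reduced}
Fix mutation rates, an injective affine map $\xi(z)=a+Vz$ from $\R^d$ to $H$,
and a quadratic polynomial $\Phi$ on $\R^d$ with negative definite Hessian. The
\emph{reduced system} is the vector field $R$ on
$\Omega=\xi^{-1}(\Delta^\circ)$ defined by
\begin{equation}\label{eq:reduced}
 G(z)R(z)=\nabla\Phi(z)+V^\top m(\xi(z)),\qquad
 G(z)=V^\top\diag(\xi(z))^{-1}V .
\end{equation}
It is \emph{polymorphic} if the maximizer of $\Phi$ lies in $\Omega$.
\end{definition}

\subsection{The role of reduced systems}
Making the mean fitness more concave might be expected to stabilize the
dynamics. However, strong concavity in only some directions confines the
population to an affine subspace, which we are free to choose. The mutation
field, projected onto this subspace, need not be stable.

\begin{proposition}\label{prop:reduction}
Let $R$ be a reduced system, let $D\subset\Omega$, and let $\varepsilon>0$.
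There is a concave $W$ such that \eqref{eq:main}, with the given mutation
rates, carries a field within $\varepsilon$ of $R$ in $C^1(D)$. If $R$ is
polymorphic, then $W$ can be chosen with a stable polymorphism.
\end{proposition}

\begin{proof}
Choose affine coordinates $(z,w)$ on $H$ in which $\xi(z)=(z,0)$. Define
$W_\lambda$ by
\[
 \tfrac12x\cdot W_\lambda x=\Phi(z)-\tfrac\lambda2|w|^2\qquad(x\in H).
\]
For $\lambda>0$ this matrix is concave, and its maximizer is the image under
$\xi$ of the maximizer of $\Phi$. By \eqref{eq:rep} and \eqref{eq:metric}, the
vector field of \eqref{eq:main} on $\Delta^\circ$ is $\lambda X_0+X_1$, where
\[
 X_0=-\operatorname{grad}\tfrac12|w|^2,\qquad
 X_1=\operatorname{grad}\Phi+C(x)m(x),
\]
and the gradients are taken in the Shahshahani metric.

The field $X_0$ vanishes at $x=\xi(z)$. At this point the bilinear form
$\langle v,X_0'v'\rangle_x$ on $T$ is the Hessian of $-\frac12|w|^2$. Hence
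$X_0'$ is self-adjoint and negative semidefinite. Its kernel is the image of
$V$, and its image is the orthogonal complement of its kernel. So
Theorem~\ref{th:fenichel} applies, and the projection in it is orthogonal.
Writing the projection of $X_1$ as $VR$, we get for all $\zeta\in\R^d$
\[
 \zeta\cdot GR=\langle V\zeta,VR\rangle_x=\langle V\zeta,X_1\rangle_x
 =\zeta\cdot\nabla\Phi+V\zeta\cdot m .
\]
This is \eqref{eq:reduced}.
\end{proof}

\section{Three alleles}\label{sec:three}

In this section we give an explicit negative answer to Hofbauer's problem.
Three is the smallest possible number of alleles, by
Theorem~\ref{th:ratio}(1) below. Consider
\begin{equation}\label{eq:example}
 W=\begin{pmatrix}0&5&0\\5&-95&95\\0&95&-90\end{pmatrix},
 \qquad \mu_{23}=6 .
\end{equation}
On $H$ we have
\[
 x\cdot Wx=\tfrac53-15\bigl(x_2-\tfrac13\bigr)^2-90(x_2-x_3)^2 ,
\]
so $W$ has the stable polymorphism $(\frac13,\frac13,\frac13)$.

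\begin{theorem}\label{th:three}
Let $W$ and $\mu_{23}$ be given by \eqref{eq:example}, and let the other five
mutation rates be positive and sufficiently small. Then \eqref{eq:main} has two
linearly stable equilibria in $\Delta^\circ$.
\end{theorem}

\begin{proof}
First let the other five rates be zero, so that $m=(0,6x_3/x_2,-6)$. In the
coordinates $(x_2,x_3)$, equation \eqref{eq:rep} reads
\[
 \begin{pmatrix}\dot x_2\\ \dot x_3\end{pmatrix}
 =\begin{pmatrix}x_2(1-x_2)&-x_2x_3\\-x_2x_3&x_3(1-x_3)\end{pmatrix}
 \begin{pmatrix}5-105x_2+90x_3+6x_3/x_2\\ 90x_2-90x_3-6\end{pmatrix}.
\]
The last vector vanishes at $(x_2,x_3)=(\frac15,\frac2{15})$. The Jacobian at
this equilibrium is
\[
 \frac1{225}\begin{pmatrix}36&-6\\-6&26\end{pmatrix}
 \begin{pmatrix}-125&120\\90&-90\end{pmatrix},
\]
which has trace $-36$ and determinant $8$.

The point $(x_2,x_3)=(\frac1{21},0)$ is an equilibrium as well. Its Jacobian is
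triangular, with diagonal entries
\[
 -105\cdot\tfrac1{21}\cdot\tfrac{20}{21}=-\tfrac{100}{21},\qquad
 \tfrac{90}{21}-6=-\tfrac{12}7 .
\]
Thus both points are hyperbolic sinks of a polynomial vector field on $H$, and
they persist when the other rates are made small and positive. The perturbed
second sink attracts the point $(\frac1{21},0)$ of the closed, forward invariant
set $\Delta$. Hence it lies in $\Delta$, and therefore in $\Delta^\circ$.
\end{proof}

Oscillations, on the other hand, are excluded by the standard Dulac function
$1/(x_1x_2x_3)$ of replicator dynamics (compare \cite{HS}). We include the
argument for completeness.

\begin{proposition}\label{prop:dulac}
If $n=3$, the matrix $W$ is concave and the rates are positive, then every
solution of \eqref{eq:main} converges to an equilibrium.
\end{proposition}

\begin{proof}
In the coordinates $\log(x_i/x_3)$, $i=1,2$, the vector field has components
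$F_i-F_3$. Since $C\one=0$ and $m'(x)x=0$, its divergence is
\[
 \tr(F'C)=\sum_{i<j}x_ix_j(w_{ii}-2w_{ij}+w_{jj})
 -\sum_{i\ne j}\mu_{ij}\frac{x_j}{x_i}<0 .
\]
So there is no invariant simple closed curve in $\Delta^\circ$, because it
would enclose an invariant region of finite area.

The equilibria in $H$ form a proper real algebraic subset which avoids the
boundary of $\Delta$. At each point of a real algebraic curve the number of
half-branches is even \cite[Section 9.5]{BCR}. If there were infinitely many
equilibria in $\Delta$, they would therefore form a finite graph with at least
one edge and with even degrees. Such a graph contains a simple closed curve.
Hence there are finitely many equilibria. By the Poincar\'e--Bendixson theorem,
an $\omega$-limit set which is not a single equilibrium contains a periodic
orbit or a closed chain of connecting orbits. Both have been excluded.
\end{proof}

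\section{Four alleles}\label{sec:four}

In this section we show that Proposition~\ref{prop:dulac} fails for $n=4$. The
example is a planar reduced system with one fast and one slow variable. For
$z,\theta>0$, consider
\[
 f=36-8z-\theta-\frac{72}{z+1}+\frac{9\theta}{z},\qquad
 g=1-z-\theta+\frac1\theta ,
\]
and the rectangle $D=[\frac1{50},5]\times[\frac15,2]$.

\begin{lemma}\label{lem:planar}
The field $(f,g)$ points strictly inward on the boundary of $D$, and its only
zero is $(1,1)$. At this point $f_z=1$, $f_\theta=8$, $g_z=-1$ and
$g_\theta=-2$.
\end{lemma}

\begin{proof}
On the four sides of $D$ we have
\begin{align*}
 f(\tfrac1{50},\theta)&>449\theta-37>0, & f(5,\theta)&=\tfrac45\theta-16<0,\\
 g(z,\tfrac15)&=\tfrac{29}5-z>0, & g(z,2)&=-\tfrac12-z<0 .
\end{align*}
The derivatives at $(1,1)$ are immediate. For uniqueness we use the identity
\[
 f=(z-1)-\frac{9(z-1)^3}{z(z+1)}+(\theta-1)\Bigl(\frac9z-1\Bigr).
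\]
On the curve $g=0$ we have $z+\theta=1+1/\theta$ and
$z-1=(1-\theta)(z+\theta)$. So on this curve
\[
 f=(z-1)\left[1-\frac{9(z-1)^2}{z(z+1)}-\frac{9/z-1}{z+\theta}\right].
\]
We claim that the bracket is negative. If $z\le2$, then $z+\theta<3$: this is
clear for $\theta<1$, and for $\theta\ge1$ we have $z+\theta=1+1/\theta\le2$.
Hence the last fraction exceeds $7/6$. If $z>2$, then the first fraction exceeds
$3/2$ and the last one exceeds $-1/2$. This proves the claim, so a common zero
has $z=1$, and then $\theta=1$.
\end{proof}

\begin{theorem}\label{th:four}
For $n=4$ there are positive mutation rates and a matrix $W$ with a stable
polymorphism such that all solutions of \eqref{eq:main} starting in some
nonempty open subset of $\Delta$ converge to nonconstant periodic orbits.
\end{theorem}

\begin{proof}
For small $s>0$, define $\xi(z,\theta)$ by
\[
 x_2=s^2(z+1),\qquad x_3=s^2z,\qquad x_4=s\theta,\qquad
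 x_1=1-x_2-x_3-x_4 .
\]
Take $\mu_{23}=72$, $\mu_{34}=9s$, $\mu_{41}=s^2$, and for the moment let the
other rates be zero. Put
\[
 \Phi=s^2\bigl(36z+10\theta-4z^2-z\theta-\tfrac12\theta^2\bigr).
\]
Its Hessian is negative definite and its maximizer is
$(\frac{26}7,\frac{44}7)$. For small $s$ this point and $D$ lie in $\Omega$, so
the reduced system is polymorphic.

The columns of $V$ are $s^2(-2,1,1,0)$ and $s(-1,0,0,1)$, and
\[
 m\circ\xi=\Bigl(-s^2,\ \frac{72z}{z+1},\ \frac{9\theta}z-72,\
 \frac{sx_1}\theta-9s\Bigr).
\]
Write $R=(P_s,sQ_s)$. After division by $s^2$, equation \eqref{eq:reduced}
becomes
\begin{align*}
 \Bigl(\frac1z+\frac1{z+1}+\frac{4s^2}{x_1}\Bigr)P_s+\frac{2s^2}{x_1}Q_s
 &=f+2s^2,\\
 \frac{2s}{x_1}P_s+\Bigl(\frac1\theta+\frac s{x_1}\Bigr)Q_s
 &=g+s+\frac{x_1-1}\theta .
\end{align*}
Therefore, as $s\to0$,
\[
 (P_s,Q_s)\longrightarrow\Bigl(\frac{z(z+1)}{2z+1}\,f,\ \theta g\Bigr)
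 \quad\text{in }C^1(D).
\]
By Lemma~\ref{lem:planar}, the limit points strictly inward and has a single
zero, with Jacobian
$\left(\begin{smallmatrix}2/3&16/3\\-1&-2\end{smallmatrix}\right)$ of
determinant $4$. So, for small $s$, the field $R$ points strictly inward and
has a single zero in $D$. Its Jacobian there has determinant $s(4+o(1))$ and
trace $\frac23+o(1)$, so this zero is a hyperbolic source.

Fix such an $s$. The properties just listed are open in $C^1(D)$. They persist
when the zero rates are replaced by small positive ones. By
Proposition~\ref{prop:reduction}, they also hold for a field $Y$ carried by
\eqref{eq:main}, for some $W$ with a stable polymorphism.

Let $z^*$ be the source of $Y$. Every other solution of $Y$ in $D^\circ$ stays
in $D^\circ$, and its $\omega$-limit set contains no equilibrium. By the
Poincar\'e--Bendixson theorem it converges to a periodic orbit. In the notation
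of Definition~\ref{def:carry}, the required open set is
$\pi^{-1}(D^\circ\setminus\{z^*\})$.
\end{proof}

\section{Mutation rates which preserve global stability}\label{sec:rates}

In this section we determine how far the theorems of Hadeler and Hofbauer do
extend. All rates are assumed positive. For $x\in\Delta^\circ$ and $v\in T$,
differentiating \eqref{eq:m} gives
\begin{equation}\label{eq:B}
 B_x(v):=-v\cdot m'(x)v=\sum_{i\ne j}\mu_{ij}\,x_j\,u_i(u_i-u_j),
 \qquad u_i=\frac{v_i}{x_i}.
\end{equation}
The condition $v\in T$ means that $\sum_ix_iu_i=0$.

\begin{lemma}\label{lem:bistable}
Suppose that $B_a(v)<0$ for some $a\in\Delta^\circ$ and $v\in T$. Then there is
a concave $W$ for which \eqref{eq:main} has two asymptotically stable
equilibria. If also $v\cdot m(a)=0$, then $W$ can be chosen with a stable
polymorphism.
\end{lemma}

\begin{proof}
Take $d=1$ and $\xi(z)=a+zv$, so that $\Omega$ is a bounded interval. Put
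$\varphi(z)=v\cdot m(\xi(z))$. Then $\varphi'(0)>0$. Since the rates are
positive, $\varphi$ tends to $+\infty$ at the left end of $\Omega$ and to
$-\infty$ at the right end. Let
\[
 \Phi(z)=(c-\varphi(0))z-\tfrac14\varphi'(0)z^2 .
\]
For $c=0$, the function $GR=\Phi'+\varphi$ has a zero with positive derivative
at the origin. So, for small $c$, it has the signs $+,-,+,-$ at four successive
points of $\Omega$. By Sard's theorem we may choose such a $c$ for which all its
zeros are simple. Then $R$ has two hyperbolic sinks, and we apply
Proposition~\ref{prop:reduction} on an interval containing both in its
interior. If $\varphi(0)=0$, the maximizer $2c/\varphi'(0)$ of $\Phi$ lies in
$\Omega$ for small $c$.
\end{proof}

\begin{theorem}\label{th:criterion}
For positive mutation rates, the following are equivalent.
\begin{enumerate}
\item For every concave $W$, equation \eqref{eq:main} has a unique equilibrium.
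\item For every concave $W$, it has a globally asymptotically stable
equilibrium.
\item $B_x(v)\ge0$ for all $x\in\Delta^\circ$ and $v\in T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Lemma~\ref{lem:bistable}. For
the remaining implication we use the relative entropy, as is usual for stable
games \cite{HSa}. Brouwer's theorem gives an equilibrium $x^*$, which lies in
$\Delta^\circ$. By \eqref{eq:rep}, the vector $F(x^*)$ is a multiple of $\one$.
Integrating (3) along a segment gives $(x-x^*)\cdot(m(x)-m(x^*))\le0$. Hence
$L(x)=\sum_ix_i^*\log(x_i^*/x_i)$ satisfies
\[
 \dot L=(x-x^*)\cdot\bigl(F(x)-F(x^*)\bigr)\le(x-x^*)\cdot W(x-x^*)<0
\]
for $x\ne x^*$. The sublevel sets of $L$ are compact in $\Delta^\circ$, and
every solution enters $\Delta^\circ$. This proves (2).
\end{proof}

\begin{remark}
If $\mu_{ij}=\mu_i$ depends only on the target, then
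$B_x(v)=\sum_i\mu_iu_i^2$, and we recover Hofbauer's theorem.
\end{remark}

\begin{theorem}\label{th:ratio}
Let $\rho>1$.
\begin{enumerate}
\item If $(n-2)(\rho-1)^2\le32$, then \eqref{eq:main} has a globally
asymptotically stable equilibrium for every concave $W$ and all rates of ratio
at most $\rho$.
\item If $\lfloor\frac{n-2}2\rfloor(\rho-1)^2>8(\rho+1)$, then there are
symmetric rates of ratio $\rho$ and a matrix $W$ with a stable polymorphism for
which \eqref{eq:main} has two asymptotically stable equilibria.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\delta=(\rho-1)/(\rho+1)$, so that
\[
 \frac\delta{1-\delta}=\frac{\rho-1}2,\qquad
 \frac{\delta^2}{1-\delta}=\frac{(\rho-1)^2}{2(\rho+1)} .
\]

(1) After scaling we may assume that $|\mu_{ij}-1|\le\delta$. We verify
condition (3) of Theorem~\ref{th:criterion}. Let $u\ne0$ satisfy
$\sum_jx_ju_j=0$, and put
\[
 \alpha=\max_iu_i>0,\qquad \beta=-\min_iu_i>0,\qquad
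 q=\frac{2\alpha\beta}{\alpha+\beta}.
\]
The sum $B_i$ of the terms of \eqref{eq:B} with first index $i$ satisfies
\[
 B_i\ge u_i^2-\delta|u_i|\sum_jx_j|u_i-u_j| .
\]
If $u_i$ equals $\alpha$ or $-\beta$, the last sum is $|u_i|$, so
$B_i\ge(1-\delta)u_i^2$. For a general $i$, we bound the convex function
$|u_i-\cdot\,|$ by its chord over $[-\beta,\alpha]$. This gives
\[
 \sum_jx_j|u_i-u_j|\le
 \frac{\beta(\alpha-u_i)+\alpha(u_i+\beta)}{\alpha+\beta}\le q+|u_i| ,
\]
and therefore
\[
 B_i\ge(1-\delta)u_i^2-\delta q|u_i|\ge-\frac{\delta^2q^2}{4(1-\delta)} .
\]
Use the first estimate for one maximal and one minimal index, and the second
for the other $n-2$ indices. Since $\alpha^2+\beta^2\ge2q^2$, we obtain
\[
 B_x(v)\ge q^2\Bigl(2(1-\delta)-\frac{(n-2)\delta^2}{4(1-\delta)}\Bigr),
\]
which is nonnegative by hypothesis.

(2) Let $N=\lfloor\frac{n-2}2\rfloor$. We take two common alleles, labelled by
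a sign $\tau=\pm1$, and $2N$ rare alleles $(l,\sigma)$, where $1\le l\le N$ and
$\sigma=\pm1$. If $n$ is odd we add one more rare allele. The rate between the
two common alleles is $1-\delta$, the rate between $(l,\sigma)$ and $\tau$ is
$1+\sigma\tau\delta$, and all other rates are $1$.

Let $a\in\Delta^\circ$ give frequency $\eta$ to each rare allele, and equal
frequencies to the common ones. Put $u_\tau=\tau$ and
$u_{(l,\sigma)}=\sigma\delta/2$, with $u=0$ on the extra allele, and let
$v_i=a_iu_i$. Reversing all signs in the labels preserves the rates and $a$,
and sends $v$ to $-v$. Hence $v\in T$ and $v\cdot m(a)=0$.

As $\eta\to0$, we have $B_i\to1-\delta$ for each common allele, while for each
$i=(l,\sigma)$
\[
 B_i\longrightarrow\frac\delta2\cdot
 \frac{(1+\delta)(\frac\delta2-1)+(1-\delta)(\frac\delta2+1)}2
 =-\frac{\delta^2}4 .
\]
So $B_a(v)\to2(1-\delta)-N\delta^2/2$, which is negative by hypothesis. Now
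apply Lemma~\ref{lem:bistable}.
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $\rho_n$ be the supremum of the numbers $\rho$ such that, for $n$ alleles,
every stable polymorphism and all rates of ratio at most $\rho$ give a globally
asymptotically stable equilibrium. Then
\[
 \rho_n=1+\frac{4\sqrt2+o(1)}{\sqrt n}\qquad(n\to\infty).
\]
The same holds if only symmetric rates are allowed.
\end{corollary}

\begin{proof}
Let $\rho=1+c/\sqrt n$. For large $n$, part (1) of Theorem~\ref{th:ratio}
applies if $c^2<32$, and part (2) applies if $c^2>32$.
\end{proof}

\section{Many alleles}\label{sec:many}

In this section we extend the construction with common and rare alleles to
arbitrary vector fields. Let $D$ be the closed unit ball of $\R^d$, with
coordinates $z_1,\dots,z_d$, and set $z_0=1$. Fix $\beta>0$. Given $0\le k\le d$,
a sign $e=\pm1$, and an affine function $\ell$ with $|\ell|<1$ on $D$, consider
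the vector field
\begin{equation}\label{eq:generator}
 \gamma_{k,e,\ell}=\frac{2(e\beta z_k-\ell)}{1-\ell^2}\,\nabla\ell .
\end{equation}
It will be the contribution of one pair of rare alleles to \eqref{eq:reduced}.
Such contributions can be added but not subtracted, so we need the following
density statement for a cone.

\begin{lemma}\label{lem:cone}
The linear combinations of the fields \eqref{eq:generator} with nonnegative
coefficients are dense in $C^1(D,\R^d)$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the closure of the set of these combinations. Then
$\mathcal L=\mathcal K\cap(-\mathcal K)$ is a closed linear subspace. For any
affine $\ell$ and small $t>0$, the series
\[
 \tfrac12\gamma_{k,e,t\ell}
 =\sum_{j\ge0}\Bigl(e\beta\,t^{2j+1}z_k\ell^{2j}\nabla\ell
 -t^{2j+2}\ell^{2j+1}\nabla\ell\Bigr)
\]
converges in $C^1(D)$. We show by induction on $j$ that
$z_k\ell^{2j}\nabla\ell\in\mathcal L$ for all $k$.

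Suppose this holds for all $i<j$. Since $\ell$ is a linear combination of
$z_0,\dots,z_d$, we also have $\ell^{2i+1}\nabla\ell\in\mathcal L$ for $i<j$.
Thus all terms of order less than $2j+1$ in $t$ lie in $\mathcal L$, and after
removing them the series still lies in $\mathcal K$. Dividing by $t^{2j+1}$ and
letting $t\to0$ gives $e\,z_k\ell^{2j}\nabla\ell\in\mathcal K$ for both signs
$e$. This completes the induction.

The powers $\ell^{2j+1}$ of affine functions span the polynomials of degree at
most $2j+1$. Hence $z_k\nabla\psi\in\mathcal L$ for every polynomial $\psi$ and
all $0\le k\le d$. It follows that
\[
 \psi\,\nabla z_k=\nabla(z_k\psi)-z_k\nabla\psi\in\mathcal L .
\]
So $\mathcal L$ contains all polynomial vector fields, and these are dense.
\end{proof}

\begin{theorem}\label{th:universal}
Let $Y$ be a $C^1$ vector field on the closed unit ball $D\subset\R^d$, let
$\varepsilon>0$, and let $\rho>1$. For some $n$, there are symmetric positive
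mutation rates of ratio at most $\rho$ and a matrix $W$ with a stable
polymorphism such that \eqref{eq:main} carries a vector field within
$\varepsilon$ of $Y$ in $C^1(D)$.
\end{theorem}

\begin{proof}
Put $\delta=(\rho-1)/(\rho+1)$, $c_0=1/(2d+2)$, $\beta=\delta c_0$, and
\[
 G_0(z)=\diag\Bigl(\frac{2c_0}{4-z_k^2}\Bigr)_{1\le k\le d},\qquad
 E(z)=-z+\sum_{k=1}^d\nabla\log\Bigl(1-\frac{z_k^2}4\Bigr).
\]
By Lemma~\ref{lem:cone}, we can approximate $G_0Y$ by a combination of the
fields \eqref{eq:generator} with positive rational coefficients. Allowing
repetitions, this combination has the form $K^{-1}\sum_{l=1}^N\gamma_l$ with
$\gamma_l=\gamma_{k_l,e_l,\ell_l}$, and the common denominator $K$ can be taken
as large as we wish. We may therefore assume that
\begin{equation}\label{eq:approx}
 \Bigl\|\frac1KG_0^{-1}\Bigl(E+\sum_{l=1}^N\gamma_l\Bigr)-Y\Bigr\|_{C^1(D)}
 <\frac\varepsilon2 .
\end{equation}

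We take common alleles $[k,\tau]$ and rare alleles $(l,\sigma)$, where
$0\le k\le d$, $1\le l\le N$ and $\sigma,\tau=\pm1$. For small $\eta>0$, define
$c$ by $(2d+2)c+2N\eta=1$, and put
\[
 \xi_{[k,\tau]}=c\Bigl(1+\frac{\tau z_k}2\Bigr),\qquad
 \xi_{(l,\sigma)}=\eta(1+\sigma\ell_l),\qquad \Phi=-\frac{|z|^2}2 .
\]
The map $\xi$ is injective and $\xi(D)\subset\Delta^\circ$. In particular the
reduced system is polymorphic.

Let $S$ be the symmetric matrix whose entry between $(l,\sigma)$ and
$[k_l,\tau]$ is $\sigma\tau e_l\delta$, and whose other entries vanish. Set
$\mu_{ij}=1+S_{ij}$. These rates are symmetric and have ratio at most $\rho$.
Since $S\one=0$, formula \eqref{eq:m} gives
\[
 m_i(x)=\frac{1+(Sx)_i}{x_i}-n\qquad(x\in\Delta^\circ).
\]
As $V^\top\one=0$, it follows that
\[
 V^\top m(\xi)=\sum_i\bigl(1+(S\xi)_i\bigr)\nabla\log\xi_i .
\]
For a rare allele we have $(S\xi)_{(l,\sigma)}=\sigma e_l\delta c\,z_{k_l}$. So
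the $l$-th pair contributes
\[
 \sum_{\sigma=\pm1}
 \frac{\sigma+e_l\delta c\,z_{k_l}}{1+\sigma\ell_l}\,\nabla\ell_l
 =\frac{2(e_l\delta c\,z_{k_l}-\ell_l)}{1-\ell_l^2}\,\nabla\ell_l .
\]
For a common allele, $(S\xi)_i$ is $\eta$ times a fixed affine function.

Now let $\eta\to0$ with $N$ fixed. Then $c\to c_0$, and the rare alleles
contribute $O(\eta)$ to $G$. Hence, in $C^1(D)$,
\[
 G\to G_0,\qquad \nabla\Phi+V^\top m(\xi)\to E+\sum_{l=1}^N\gamma_l .
\]
By \eqref{eq:approx}, we have $\|R/K-Y\|_{C^1(D)}<\varepsilon/2$ for small
$\eta$. Proposition~\ref{prop:reduction} gives a matrix $W$ with a stable
polymorphism for which \eqref{eq:main} carries a field within $K\varepsilon/2$
of $R$. Finally, dividing $W$ and all the rates by $K$ divides the carried field
by $K$.
\end{proof}

\begin{corollary}
For every $\rho>1$, a stable polymorphism and symmetric mutation rates of ratio
at most $\rho$ can produce arbitrarily many coexisting stable equilibria and
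stable limit cycles, as well as chaotic hyperbolic attractors.
\end{corollary}

\begin{proof}
Each of these occurs for a vector field on a ball as a union of hyperbolic
attracting sets. Such sets persist under $C^1$-small perturbations.
\end{proof}

\section{Discrete generations and Lotka--Volterra competition}\label{sec:other}

We close with two related models. For non-overlapping generations, with
viabilities $1+sw_{ij}$ and mutation probabilities $s\mu_{ij}$, the allele
frequencies evolve by
\begin{equation}\label{eq:discrete}
 x\longmapsto(I+sM)\,\frac{\diag(x)(\one+sWx)}{1+s\,x\cdot Wx}.
\end{equation}

\begin{corollary}
For the parameters of Theorem~\ref{th:three} and all small $s>0$, the map
\eqref{eq:discrete} has two linearly stable fixed points in $\Delta^\circ$.
\end{corollary}

\begin{proof}
The map has the form $x+sX(x,s)$, where $X$ is smooth and $X(\cdot,0)$ is the
vector field of \eqref{eq:main}. By the implicit function theorem, a hyperbolic
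sink with eigenvalues $\nu$ continues to a fixed point with multipliers
$1+s\nu+o(s)$.
\end{proof}

The Lotka--Volterra system with mutation is
\begin{equation}\label{eq:LV}
 \dot y_i=y_i\bigl(r_i-(Ay)_i\bigr)+(My)_i,\qquad y\in\R^n_{>0}.
\end{equation}
We call $(r,A)$ a \emph{stable community} if $A$ is symmetric and positive
definite, and all entries of $r$, $A$ and $A^{-1}r$ are positive. Without
mutation, the point $A^{-1}r$ then attracts every positive solution
\cite{CJR}.

\begin{theorem}
There are stable communities and positive mutation rates for which
\eqref{eq:LV} has two asymptotically stable equilibria with $n=3$, and for
which an open set of solutions converges to nonconstant periodic orbits with
$n=4$. Moreover, Theorem~\ref{th:universal} holds for \eqref{eq:LV}, with a
stable community in place of a stable polymorphism.
\end{theorem}

\begin{proof}
Theorems~\ref{th:four} and~\ref{th:universal} were obtained from polymorphic
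reduced systems, and the system of Theorem~\ref{th:three} is itself one, with
$d=2$. So it suffices to prove the analogue of
Proposition~\ref{prop:reduction}.

Extend the affine functions $z,w$ in its proof from $H$ to $\R^n$, and put
\[
 Q(y)=\tfrac12|w|^2+\tfrac\Lambda2(\one\cdot y-1)^2 .
\]
Fix $\Lambda$ so large that all entries of the Hessian of $Q$ and of
$-\nabla Q(0)$ are positive. Define $r$ and $A$ by
$r-Ay=\nabla_y\bigl(\Phi(z)-\lambda Q\bigr)$. The function $\Phi(z)-\lambda Q$
is strictly concave, and its maximizer $A^{-1}r$ lies in
$\xi(\Omega)\subset\R^n_{>0}$. Hence $(r,A)$ is a stable community for large
$\lambda$.

Equation \eqref{eq:LV} is $\dot y=\diag(y)\bigl(r-Ay+m(y)\bigr)$, and
$\langle v,\diag(y)f\rangle_y=v\cdot f$ for all $v,f\in\R^n$. The proof of
Proposition~\ref{prop:reduction} now applies on $\R^n_{>0}$, with $Q$ in place
of $\frac12|w|^2$, and gives the same reduced system \eqref{eq:reduced}.
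\end{proof}

\begin{remark}
The proof of Theorem~\ref{th:universal} gives no explicit bound on $n$. By
Proposition~\ref{prop:dulac}, chaos in the presence of a stable polymorphism
requires at least four alleles. We do not determine the exact minimum.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ak} E.~Akin, \emph{The Geometry of Population Genetics}, Lecture Notes
in Biomathematics 31, Springer, 1979.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic
Geometry}, Springer, 1998.

\bibitem{Bu} R.~B\"urger, \emph{The Mathematical Theory of Selection,
Recombination, and Mutation}, Wiley, 2000.

\bibitem{CJR} N.~Champagnat, P.-E.~Jabin and G.~Raoul, \emph{Convergence to
equilibrium in competitive Lotka--Volterra equations}, arXiv:1006.5415 (2010).

\bibitem{CF} J.~Coville and F.~Fabre, \emph{Convergence to the equilibrium in a
Lotka--Volterra ODE competition system with mutations}, arXiv:1301.6237 (2013).

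\bibitem{Fe} N.~Fenichel, \emph{Geometric singular perturbation theory for
ordinary differential equations}, J. Differential Equations 31 (1979), 53--98.

\bibitem{Ha} K.~P.~Hadeler, \emph{Stable polymorphisms in a selection model
with mutation}, SIAM J. Appl. Math. 41 (1981), 1--7.

\bibitem{Ho} J.~Hofbauer, \emph{The selection mutation equation}, J. Math.
Biol. 23 (1985), 41--53.

\bibitem{HSa} J.~Hofbauer and W.~H.~Sandholm, \emph{Stable games and their
dynamics}, J. Econom. Theory 144 (2009), 1665--1693.

\bibitem{HS} J.~Hofbauer and K.~Sigmund, \emph{Evolutionary Games and
Population Dynamics}, Cambridge University Press, 1998.

\bibitem{Ki} J.~F.~C.~Kingman, \emph{A mathematical problem in population
genetics}, Proc. Cambridge Philos. Soc. 57 (1961), 574--582.

\bibitem{Po} P.~Pol\'a\v cik, \emph{Complicated dynamics in scalar semilinear
parabolic equations in higher space dimension}, J. Differential Equations 89
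(1991), 244--271.

\bibitem{Sh} S.~Shahshahani, \emph{A new mathematical framework for the study
of linkage and selection}, Mem. Amer. Math. Soc. 17 (1979), no.~211.

\bibitem{Sm} S.~Smale, \emph{On the differential equations of species in
competition}, J. Math. Biol. 3 (1976), 5--7.

\end{thebibliography}

\end{document}
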